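# A short proof of the Fubini-type theorem for Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Héra, Keleti and Máthé proved that Fubini's formula for Hausdorff dimension holds after removing a set that is negligible on every Lipschitz graph. We give a short proof of their theorem in full generality. The set-theoretic part of the original argument is replaced by the parallelogram law and compactness, and the geometric part by a count of dyadic cubes. The proof also applies to analytic sets and arbitrary σ-finite base measures, with sets of small packing dimension in place of Lipschitz graphs.

## 1. Introduction

Let $\pi:\mathbb R^k\times\mathbb R^n\to\mathbb R^k$ be the projection, and write $B_t=\{x:(t,x)\in B\}$. Hausdorff dimension is denoted by $\dim$, with $\dim\emptyset=0$.

A Borel set $T\subset\mathbb R^k$ is *Ahlfors–David $\alpha$-regular* if, for some constant $C$, every ball $U$ of radius $r\le1$ centred in $T$ satisfies $C^{-1}r^\alpha\le\mathcal H^\alpha(T\cap U)\le Cr^\alpha$. A set $G\subset\mathbb R^k\times\mathbb R^n$ is *$\Gamma_\alpha$-null* if
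$$\mathcal H^\alpha(\{t:(t,f(t))\in G\})=0\quad\text{for every Lipschitz } f:\mathbb R^k\to\mathbb R^n.$$

Suppose that $\dim\pi(B)=\alpha>0$. For $0<a\le\alpha$ put
$$e_a=\sup\{q\ge0:\mathcal H^a(\{t:\dim B_t>q\})>0\},\qquad \sup\emptyset=0.$$
Following [7], the essential supremum $\operatorname{ess}^\alpha\text{-}\sup(\dim B_t)$ is defined to be $e_\alpha$ if $\mathcal H^\alpha(\pi(B))>0$, and $\lim_{a\uparrow\alpha}e_a$ otherwise.

**Theorem 1** (Héra–Keleti–Máthé [7, Theorem 2.12]). *Let $0<\alpha\le k$, let $T\subset\mathbb R^k$ be Ahlfors–David $\alpha$-regular, and let $B\subset T\times\mathbb R^n$ be Borel with $\dim\pi(B)=\alpha$. Then there is a $\Gamma_\alpha$-null Borel set $G\subset B$ such that*
$$\dim(B\setminus G)=\alpha+\operatorname{ess}^\alpha\text{-}\sup(\dim B_t).$$

### The known proof

To my knowledge, the proof in [7] is the only one in the literature. It has two substantial parts.

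1. Efficient covers of the sections $B_t$ are chosen measurably in $t$, by an argument due to Vidnyánszky [7, Section 6 and Appendix]. This uses Novikov–Kondô uniformization and the additional axiom that all $\mathbf\Sigma^1_2$ sets are measurable. The axiom is then removed by forcing, Shoenfield absoluteness and a complexity computation with Borel codes. An easier argument is given there for compact $B$.

2. These covers are assembled into a cover of most of $B$ [7, Sections 5 and 7]. This uses cylinders adapted to each Lipschitz constant, the $5r$ and Besicovitch covering theorems, a density argument, and a division of the scales into two classes.

The proof also uses Dellacherie's theorem on the measurability of $t\mapsto\dim B_t$.

### What is new

We prove Theorem 1 without any of these tools. Section 2 replaces the first part, and Section 3 replaces the second. They give the following more general form of the upper bound.

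**Theorem 2.** *Let $\mu$ be a σ-finite Borel measure on $\mathbb R^k$ and let $\alpha,\beta\ge0$. Let $B\subset\mathbb R^k\times\mathbb R^n$ be analytic, with $\dim B_t\le\beta$ for $\mu$-almost every $t$. Then there is a Borel set $W$ with $\dim W\le\alpha+\beta$ such that*
$$\pi\big(S\cap(B\setminus W)\big)\ \text{ is $\mu$-null for every } S\subset\mathbb R^{k+n}\text{ with }\dim_PS\le\alpha.$$

Here $\dim_P$ is packing dimension. We use its standard description, which the reader may take as the definition: $\dim_PS\le\alpha$ means that, for every $\varepsilon>0$, the set $S$ is a countable union of sets each of which meets $O(2^{j(\alpha+\varepsilon)})$ dyadic cubes of side $2^{-j}$.

A set is *analytic* if it is empty or a continuous image of $\mathbb N^{\mathbb N}$. Every Borel set is analytic [9, Theorem 13.7].

The proof of Theorem 2 is self-contained. To turn its inequality into the equality of Theorem 1 we use, as does [7], two classical facts.

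* **(A) Slicing** (Marstrand [10]; see [5, 2.10.25]). If $B\subset\mathbb R^k\times\mathbb R^n$, $a,q>0$ and $\mathcal H^a(\{t:\dim B_t>q\})>0$, then $\dim B\ge a+q$.
* **(B) Subsets** (Besicovitch, Davies [3]). If $B$ is a Borel set in a Euclidean space and $0<d<\dim B$, then $B$ contains a compact set of dimension $d$.

### Sources of the ideas

The plan of keeping those boxes that carry a large share of the covers of the sections comes from [7]. The main change is to replace covers by weights in a Hilbert space. The set function $c$ below is a dyadic, fibred version of the capacities of Fuglede [6] and Meyers [11]. Step 1 in Section 2 is the usual convexity argument of that theory (see [1, Section 2.3]). Step 3 is the usual proof of Choquet's capacitability theorem [2], written out in the case we need. Capacitability has been applied to other measurability questions about Hausdorff measures in [4] and [8, Lemma 3.1].

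## 2. Weights

Fix $s>0$ and a finite Borel measure $\mu$ on $\mathbb R^k$. Write $\|\cdot\|_2$ for the norm of $L^2(\mu)$. Dyadic cubes are half-open and have side $\ell(Q)=2^{-j}$ with $j\ge0$.

Consider the Hilbert space of families $w=(w_Q)$ of real-valued functions $w_Q\in L^2(\mu)$, indexed by the dyadic cubes $Q\subset\mathbb R^n$, such that
$$\|w\|^2=\sum_Q\ell(Q)^s\,\|w_Q\|_2^2<\infty.$$
A *weight* is an element with all $w_Q\ge0$. Its *potential* is
$$Pw(t,x)=\sum_{Q\ni x}w_Q(t).$$
We say that $Pw\ge1$ (or $Pw=\infty$) *on $E$* if, for $\mu$-almost every $t$, this holds at $(t,x)$ for **every** $x\in E_t$. By monotone convergence, a series of weights with summable norms defines a weight, whose potential is the sum of their potentials outside a null set of $t$.

**Lemma 3.** *If $B\subset\mathbb R^k\times\mathbb R^n$ is analytic and $\mathcal H^s(B_t)=0$ for $\mu$-almost every $t$, then there is a weight $w$ with $Pw=\infty$ on $B$.*

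*Proof.* For an arbitrary set $E\subset\mathbb R^k\times\mathbb R^n$ let
$$c(E)=\inf\{\|w\|: w\text{ is a weight and }Pw\ge1\text{ on }E\}\in[0,\infty].$$
This is monotone in $E$. It suffices to prove that $c(B)=0$. Indeed, we can then choose for each $m$ a weight of norm at most $2^{-m}$ with potential at least $1$ on $B$, and add these weights.

**Step 1.** *If $E_1\subset E_2\subset\cdots$ have union $E$, then $c(E)=\lim c(E_m)$.*

Let $L=\lim c(E_m)$. We must show that $c(E)\le L$, so assume $L<\infty$. Choose weights $u_m$ with $Pu_m\ge1$ on $E_m$ and $\|u_m\|\to L$. For $i\ge m$, the weight $(u_m+u_i)/2$ has potential at least $1$ on $E_m$. The parallelogram law therefore gives
$$\|u_m-u_i\|^2\le2\|u_m\|^2+2\|u_i\|^2-4c(E_m)^2\longrightarrow0\qquad(i\ge m\to\infty).$$
Passing to a subsequence, we may assume that $\|u_{i+1}-u_i\|\le2^{-i}$. The weight
$$v_m=u_m+\sum_{i\ge m}|u_{i+1}-u_i|$$
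dominates every $u_i$ with $i\ge m$, so $Pv_m\ge1$ on $E$. Hence $c(E)\le\|u_m\|+2^{1-m}\to L$.

**Step 2.** *If $K_1\supset K_2\supset\cdots$ are compact and $K=\bigcap K_m\subset B$, then $c(K_m)\to0$.*

Call $\sum_{Q\in\mathcal F}\ell(Q)^s$ the *cost* of a finite family $\mathcal F$ of dyadic cubes in $\mathbb R^n$. Fix a finite family $\mathcal F_0$ covering the projection of $K_1$ to $\mathbb R^n$, and let $M$ be its cost. Given $\eta>0$, list all finite families of cost less than $\eta$ as $\mathcal F_1,\mathcal F_2,\dots$, and let $U_i$ be the interior of $\bigcup\mathcal F_i$. Put
$$V_{m,i}=\{t:(K_m)_t\subset U_i\},\qquad V_m=\bigcup_{i\ge1}V_{m,i}.$$
Each $V_{m,i}$ is open, since its complement is the projection of the compact set $K_m\setminus(\mathbb R^k\times U_i)$. The sets $V_m$ increase with $m$.

For almost every $t$, the compact set $K_t$ is $\mathcal H^s$-null, and hence lies in some $U_i$. To see this, cover it efficiently by finitely many open balls, and cover each ball, of diameter $d\le1$ say, by $2^n$ dyadic cubes of side less than $2d$. By compactness, $(K_m)_t\subset U_i$ for all large $m$. It follows that $\mu(\mathbb R^k\setminus V_m)\to0$.

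Now fix $m$. For $t\in V_m$ let $i(t)$ be the least $i\ge1$ with $t\in V_{m,i}$, and for other $t$ let $i(t)=0$. Set $w_Q(t)=1$ if $Q\in\mathcal F_{i(t)}$, and $w_Q(t)=0$ otherwise. These functions are Borel and $Pw\ge1$ on $K_m$. Thus
$$c(K_m)^2\le\|w\|^2\le\eta\,\mu(\mathbb R^k)+M\,\mu(\mathbb R^k\setminus V_m).$$
Let $m\to\infty$ and then $\eta\to0$.

**Step 3.** *$c(B)=0$.*

By Step 1 we may intersect $B$ with a large closed ball, and so assume that it is bounded. Suppose that $c(B)>\delta>0$, and write $B=p(\mathbb N^{\mathbb N})$ with $p$ continuous. By Step 1 we can choose integers $N_1,N_2,\dots$ one after another so that each set
$$E_m=p(\{\sigma:\sigma(i)\le N_i\text{ for all }i\le m\})$$
has $c(E_m)>\delta$. The closures $K_m=\overline{E_m}$ are compact and decreasing.

Let $z\in\bigcap K_m$. Choose $\sigma_m\in\mathbb N^{\mathbb N}$ with $\sigma_m(i)\le N_i$ for $i\le m$ and $|p(\sigma_m)-z|<1/m$. Each coordinate of $\sigma_m$ is bounded in $m$, so a subsequence converges to some $\sigma$. Then $z=p(\sigma)\in B$. Thus $\bigcap K_m\subset B$, and Step 2 contradicts $c(K_m)>\delta$. ∎

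## 3. Proof of Theorem 2

Replace $\mu$ by a finite measure with the same null sets. Fix $\varepsilon>0$. Lemma 3 with $s=\beta+\varepsilon$ gives a weight $w$ with $Pw=\infty$ on $B$.

For each dyadic cube $R=I\times Q$ in $\mathbb R^k\times\mathbb R^n$, put $w_R=\mathbf 1_I\,w_Q$. The cubes $I$ of a given side partition $\mathbb R^k$, so
$$Pw(t,x)=\sum_{R\ni(t,x)}w_R(t),\qquad \|w\|^2=\sum_R\ell(R)^{\beta+\varepsilon}\|w_R\|_2^2.$$
Call $R$ *heavy* if $\|w_R\|_2^2>\ell(R)^{\alpha+2\varepsilon}$, and *light* otherwise. Let $W_\varepsilon$ be the Borel set of points that lie in infinitely many heavy cubes.

**Heavy cubes.** We have
$$\sum_{R\text{ heavy}}\ell(R)^{\alpha+\beta+3\varepsilon}\le\|w\|^2<\infty.$$
For every $j$, the heavy cubes of side at most $2^{-j}$ cover $W_\varepsilon$. Hence $\dim W_\varepsilon\le\alpha+\beta+3\varepsilon$.

**Light cubes.** Suppose that $S$ meets at most $C2^{j(\alpha+\varepsilon)}$ dyadic cubes of side $2^{-j}$, for every $j$. Let $g_j$ be the pointwise maximum of $w_R$ over the light cubes among these, with $g_j=0$ if there are none. Then
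$$\|g_j\|_2^2\le C2^{j(\alpha+\varepsilon)}\,2^{-j(\alpha+2\varepsilon)}=C2^{-j\varepsilon}.$$
So $\sum_j\|g_j\|_2<\infty$, and $\sum_jg_j(t)<\infty$ for almost every $t$.

Take such a $t$, and let $(t,x)\in S\setminus W_\varepsilon$. For all large $j$, the cube $R$ of side $2^{-j}$ containing $(t,x)$ is light and meets $S$, so $w_R(t)\le g_j(t)$. Therefore $Pw(t,x)<\infty$. Since $Pw=\infty$ on $B$, we conclude that
$$\pi\big(S\cap(B\setminus W_\varepsilon)\big)\ \text{ is $\mu$-null.}$$
By taking countable unions, the same holds whenever $\dim_PS\le\alpha$.

The set $W=\bigcap_{m\ge1}W_{1/m}$ now has both required properties. ∎

## 4. Proof of Theorem 1

Let $\beta=\operatorname{ess}^\alpha\text{-}\sup(\dim B_t)$. Since $e_a$ is non-increasing in $a$, both cases of the definition give
$$e_\alpha\le\beta\le e_a\qquad(0<a<\alpha).\tag{1}$$

**Upper bound.** Let $\mu=\mathcal H^\alpha|_T$. By regularity, $\mu$ is finite on bounded sets. By (1), $\dim B_t\le\beta$ for $\mu$-almost every $t$. Let $W$ be the set given by Theorem 2, so that $\dim W\le\alpha+\beta$.

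Let $T'\subset T$ be bounded. A maximal $2^{-j}$-separated subset of $T'$ has $O(2^{j\alpha})$ points, because the open balls of radius $2^{-j-1}$ about its points are disjoint, lie in a fixed bounded set, and each have measure at least $C^{-1}2^{-(j+1)\alpha}$. So if $f$ is $L$-Lipschitz, its graph over $T'$ is covered by $O(2^{j\alpha})$ balls of radius $(1+L)2^{-j}$, and meets $O(2^{j\alpha})$ dyadic cubes of side $2^{-j}$.

Thus the graph $S$ of $f|_T$ has $\dim_PS\le\alpha$. By Theorem 2, the set
$$\{t:(t,f(t))\in B\setminus W\}=\pi\big(S\cap(B\setminus W)\big)\subset T$$
is $\mathcal H^\alpha$-null. That is, $B\setminus W$ is $\Gamma_\alpha$-null.

**Equality.** We first check that $\dim B\ge\alpha+\beta$. If $\beta=0$, this follows from $\dim\pi(B)=\alpha$. Otherwise (1) and (A) give $\dim B\ge a+q$ for all $0<a<\alpha$ and $0<q<\beta$.

By (B), the set $B$ contains a sequence of compact sets whose dimensions increase to $\alpha+\beta$. Their union $F$ is Borel and has dimension $\alpha+\beta$. Put
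$$G=B\setminus(W\cup F).$$
Then $G$ is Borel and $\Gamma_\alpha$-null, and $F\subset B\setminus G\subset W\cup F$. Hence $\dim(B\setminus G)=\alpha+\beta$. ∎

**Remarks.**

1. The upper-bound argument does not use $\dim\pi(B)=\alpha$, and works for any $\beta$ such that $\dim B_t\le\beta$ almost everywhere. With $G=B\setminus W$ it also proves the other main result of [7], Theorem 2.14.

2. Regularity of $T$ was used only to ensure that $\mathcal H^\alpha|_T$ is σ-finite and that Lipschitz graphs over $T$ have packing dimension at most $\alpha$. Packing dimension cannot be replaced by Hausdorff dimension in Theorem 2. The product set $A_1\times A_2$ of [7, Proposition 4.4], with $\mu=\mathcal H^\alpha|_{A_1}$ and $\beta=\alpha<1$, is a counterexample.
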